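\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,amscd,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\MU}{\mathbb{MU}}
\newcommand{\BP}{\mathbb{BP}}
\newcommand{\ER}{\mathbb{ER}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\begin{document}
\pagestyle{plain}

\title{The Real oriented cohomology of $BO(q)$ and $BSO(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

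\begin{abstract}
Kitchloo and Wilson presented $ER(n)^*(BO(q))$ by Chern classes and the relations $c_k=c_k^*$. We show that this presentation holds for a complete Real oriented theory if and only if the $2$-series in $q$ independent variables form a regular sequence over its coefficients. In particular, it holds for Real cobordism and for all Real Landweber exact theories. For the remaining theories we give a spectral sequence with $q+1$ lines. We then compute the cohomology of $BSO(q)$.
\end{abstract}
\maketitle

\section{Introduction}

Complex conjugation makes $MU$ into a $\Z/2$-spectrum $\MU$, Real cobordism. Its cohomology groups are indexed by degrees $\star=a+b\alpha$, with $\alpha$ the sign representation, and we put $\rho=1+\alpha$. The Lazard ring
\[
L=MU^*
\]
maps to $\MU^\star$, with $MU^{2k}$ going to degree $k\rho$ \cite{HK}. By a \emph{theory} we mean an $\MU$-module $\E$ in the $\Z/2$-equivariant homotopy category that is complete, that is, $\E\simeq F(E\Z/2_+,\E)$. We write $E$ for the underlying spectrum. If $\Z/2$ acts trivially on $X$, the integer graded part of $\E^\star(X)$ is the $E^{h\Z/2}$-cohomology of $X$. Every Real oriented ring spectrum becomes a theory on completion, with the same homotopy fixed points. Every $MU$-module $E$ also gives a theory, $F(\Z/2_+,E)$, so complex oriented cohomology is included.

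Our main result concerns $BO(q)$ with the trivial action. The complexified universal bundle has Conner--Floyd Chern classes $c_k$ in degree $k\rho$, and they agree with the Chern classes $c_k^*$ of its dual. The $c_k^*$ are universal power series over $L$ in the $c_i$. For a graded $L$-module $M$, put
\[
A_q(M)=M[[c_1,\dots,c_q]]/(c_1-c_1^*,\dots,c_q-c_q^*).
\]
There is then a canonical map $\kappa_q:A_q(\E^\star)\to\E^\star(BO(q))$. Call $M$ \emph{$q$-regular} if $[2](x_1),\dots,[2](x_q)$ is a regular sequence on $M[[x_1,\dots,x_q]]$, and \emph{regular} if this holds for all $q$. Power series are always homogeneous, and a regular sequence is allowed to have zero quotient.

\begin{thm}\label{main}
For any theory $\E$ and any $q\ge0$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\kappa_q$ is an isomorphism:
\[
\E^\star(BO(q))\simeq\E^\star[[c_1,\dots,c_q]]/(c_1-c_1^*,\dots,c_q-c_q^*).
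\]
\item $\kappa_q$ is onto.
\item $\E^\star$ is $q$-regular.
\end{enumerate}
\end{thm}

The proof is an induction on $q$ that uses the quadric in the projective bundle of the complexified universal bundle. It requires no previous computation of the cohomology of $BO(q)$. To apply the theorem we check (iii). Let $v_k\in L$ be the coefficient of $x^{2^k}$ in $[2](x)$, so that $v_0=2$.

\begin{thm}\label{exact}
Suppose that $E^*$ is concentrated in even degrees, that $v_0,v_1,\dots$ is a regular sequence on $E^*$, and that $\E^{k\rho}\to E^{2k}$ is onto for all $k$. Then $\E^\star$ is regular.
\end{thm}

These hypotheses hold for $\MU$, $\BP$ and $\ER(n)$. They also hold for all Real Landweber exact spectra (taken to be strongly even), such as $TMF_1(3)$ \cite{HM} and the Lubin--Tate spectra at $2$ \cite{HS}.

\begin{cor}\label{cor}
For each of these theories $\kappa_q$ is an isomorphism for all $q$, and $\E^\star(BO)\simeq\varprojlim_q A_q(\E^\star)$. On the other hand, for the $2$-primary $BP\langle n\rangle$, the Chern classes generate $BP\langle n\rangle^*(BO(q))$ if and only if $q\le n+1$.
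\end{cor}

\begin{remark}
For $\E=\ER(n)$, multiply $c_k$ by the $k$-th power of the invertible class of \cite{KWfib} to move it to an integer degree. The integer graded part of (i) is then the main theorem of Kitchloo and Wilson \cite[Theorem 1.1]{KW}. They deduce it from the non-equivariant presentation, due to Wilson \cite{Wil}, and from Landweber flatness \cite{KY}. Kitchloo, Lorman and Wilson \cite{KLW} extended that method, for $ER(n)$, to $BSO$, $BSpin$ and many Eilenberg--MacLane spaces. Balderrama \cite{Bal} treated $BO(1)$ and its Thom spectra for even periodic Real Landweber exact theories. The use of the quadric comes from work on Chow rings, \cite{Pan}, \cite{MV}.
\end{remark}

When the presentation fails, a derived form of it still holds. Let $\mathcal L_sA_q$ be the left derived functors of $A_q$ on graded $L$-modules.

\begin{thm}\label{derived}
For every complete $\MU$-module spectrum $\E$ in the structured sense, there is a natural spectral sequence
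\[
\mathrm E^2_s=\mathcal L_sA_q(\E^\star)\Longrightarrow\E^{\star-s}(BO(q)),
\]
with edge map $\kappa_q$. The functors $\mathcal L_sA_q$ vanish for $s>q$, and $\mathcal L_qA_q\neq0$.
\end{thm}

The same induction applies to oriented bundles. Let $\delta$ be the first Chern class of the determinant, as a power series in the $c_k$, and put $B_q(M)=A_q(M)/\delta A_q(M)$. Write $E^\star(X)=\E^\star(\Z/2\times X)$, with restriction $\res:\E^\star(X)\to E^\star(X)$ and transfer $\tr:E^\star(X)\to\E^\star(X)$.

\begin{thm}\label{so}
Let $q\ge1$ and suppose that $\E^\star$ is $(q-1)$-regular.
\begin{enumerate}[(i)]
\item If $q$ is odd, then $\E^\star(BSO(q))\simeq B_q(\E^\star)$.
\item If $q=2m$ with $m$ even, there is a class $y_m\in\MU^{m\rho}(BSO(q))$ such that
\[
\E^\star(BSO(q))\simeq B_q(\E^\star)\oplus y_m\,\E^\star[[c_2,c_4,\dots,c_q]].
\]
\item If $q=2m$ with $m$ odd, there are classes $y_m\in MU^{2m}(BSO(q))$ and $\theta_m\in B_q(L)$ such that
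\begin{multline*}
0\lra\E^\star[[c_2,c_4,\dots,c_q]]\lra B_q(\E^\star)\oplus E^\star[[c_2,c_4,\dots,c_q]]\\
\lra\E^\star(BSO(q))\lra0
\end{multline*}
is exact. The maps are $s\mapsto(\theta_ms,-\res s)$ and $(b,t)\mapsto b+\tr(y_mt)$.
\end{enumerate}
The classes $y_m$ and $\theta_m$ do not depend on $\E$.
\end{thm}

For $BP$, descriptions of the forms (i) and (ii) are due to Kono and Yagita \cite{KY} and to Inoue and Yagita \cite{IY}. The classes $y_m$ are modelled on those of Edidin and Graham \cite{EG}. For $ER(n)$ and $q=2$, part (iii) amounts to Lorman's description of $ER(n)^*(\C P^\infty)$ \cite{Lor}. For even $q>2$ the result appears to be new already for $ER(n)$.

Section 2 collects the properties of regular modules, and Section 3 proves Theorem \ref{exact}. The exact sequence of the quadric is set up, in algebra and in topology, in Section 4. We prove Theorem \ref{main} in Section 5, Theorem \ref{derived} in Section 6, and Theorem \ref{so} in Section 7.

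\section{Regular modules}

Write $\bar x=[-1](x)$. The formal difference $x-_Fy$ is a unit multiple of $x-y$, so $[2](x)$ and $[-2](x)$ are unit multiples of $\bar x-x$. Let $KM$ and $TM=A_1(M)$ be the kernel and cokernel of $\bar x-x$ on $M[[x]]$. Since $M\mapsto M[[x]]$ is exact, $M$ is $q$-regular if and only if
\[
K(T^kM)=0\quad\text{for }0\le k<q.
\]
Equivalently, for $q\geq 1$, $M$ is $1$-regular and $TM$ is $(q-1)$-regular. Let $I\subset L$ be the ideal generated by the coefficients of $[2](x)$. An element of $M$ killed by $I$ lies in $KM$.

\begin{lemma}\label{closure}
Let $0\to M_1\to M_2\to M_3\to0$ be exact.
\begin{enumerate}[(i)]
\item Shifts, products and summands of $q$-regular modules are $q$-regular. In particular, $M[[x]]$ is $q$-regular if $M$ is.
\item If $M_3$ is $q$-regular, then $M_1$ is $q$-regular if and only if $M_2$ is.
\item The limit of a tower of surjections of $q$-regular modules is $q$-regular.
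\item If $M_3$ is $q$-regular and $M_2$ is $(q+1)$-regular, then $M_1$ is $(q+1)$-regular. If also $T^qM_3$ has a non-zero element killed by $I$, then so does $T^{q+1}M_1$, and $M_1$ is not $(q+2)$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $K$ and $T$ commute with shifts and products. The snake lemma gives an exact sequence
\[
0\to KM_1\to KM_2\to KM_3\to TM_1\to TM_2\to TM_3\to0.
\]
If $M_3$ is $q$-regular, it follows inductively that $0\to T^kM_1\to T^kM_2\to T^kM_3\to0$ is exact for $k\le q$, and that $KT^kM_1=KT^kM_2$ for $k<q$. This is (ii). For (iii), apply (i) and (ii) to $0\to\varprojlim M_i\to\prod M_i\to\prod M_i\to0$. In (iv), the snake lemma for the sequence with $k=q$ shows that $KT^qM_1=0$ and that $KT^qM_3$ embeds $L$-linearly in $T^{q+1}M_1$.
\end{proof}

Let $I_k=(v_0,\dots,v_{k-1})$, with $I_0=(0)$. Recall that $[2](x)\equiv v_kx^{2^k}$ modulo $I_k$ and higher powers of $x$, and that $v_0,v_1,\dots$ is a regular sequence on $L$. The next proof uses a filtration familiar from the study of elementary abelian groups, as in \cite{JW}.

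\begin{lemma}\label{landweber}
If $I_kM=0$ and $v_k,\dots,v_{k+q-1}$ is a regular sequence on $M$, then $M$ is $q$-regular. In particular, free $L$-modules are regular.
\end{lemma}

\begin{proof}
We induct on $q$, for all $k$ at once. Let $q\ge1$ and $e=2^k$. Since $v_k$ is injective on $M$, we have $KM=0$ and exact sequences
\[
0\lra M[[x]]/(x^i)\xrightarrow{\ [2](x)\ }M[[x]]/(x^{i+e})\lra W_i\lra0.
\]
The towers are surjective, so $TM=\varprojlim W_i$. Now $W_0$ is a finite sum of shifts of $M$, and the kernel of $W_{i+1}\to W_i$ is a shift of $M/v_kM$. Both $M$ and $M/v_kM$ are $(q-1)$-regular by induction. By Lemma \ref{closure}, so is $TM$.
\end{proof}

\section{Regularity of the coefficients}

We use the Bockstein spectral sequence of the cofibration
\[
\Sigma^{-\alpha}\E\xrightarrow{\ a\ }\E\lra F(\Z/2_+,\E).
\]
It converges conditionally to $\E^\star$ because $\E$ is complete. Suppose $E^*$ is even, and let $N$ be $E^*$ with $E^{2k}$ placed in degree $k\rho$. Then $\mathrm E_1=N[u^{\pm1},a]$, where $u$ has homological degree $1-\alpha$. Hu and Kriz \cite{HK} computed this spectral sequence for $\MU$; see also \cite[Section 3]{Bal}. It is $L[a]$-linear, and its only non-zero differentials are given by
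\begin{equation}\label{diff}
d_{2^{k+1}-1}(u^{2^kb})=v_k\,u^{2^k(b-1)}a^{2^{k+1}-1},\qquad k\ge0,\ b\text{ odd}.
\end{equation}
(The targets of all differentials after $d_1$ are $\Z/2$-vector spaces, so the $2$-local computation suffices. Our $v_k$ agrees with the usual generator modulo $I_k$.) The description of the pages below follows the one given for $ER(n)$ in \cite[Theorem 3.1]{KW}.

\begin{proof}[Proof of Theorem \ref{exact}]
Consider the monomial $u^la^s$. Let $i$ be the $2$-adic valuation of $l$, with $i=\infty$ for $l=0$, and define $j$ by $2^j-1\le s<2^{j+1}-1$. We claim that the entry of $\mathrm E_{2^k}$ on $u^la^s$ is
\[
N/I_{\min(j,k)}N\quad\text{if }i\ge k,\qquad\qquad I_iN/I_{\min(i,j)}N\quad\text{if }i<k.
\]
This holds for $k=0$. Assume it for $k$, both for $\E$ and for $\MU$. Each $z\in N$ lifts to $\E^\star$, and a lift gives a map from a suspension of $\MU$ to $\E$. Hence $d_r(wz)=d_r(w)z$ for $w$ in the spectral sequence of $\MU$. Such products $wz$ span $\mathrm E_{2^k}$. So the next differential is $d_{2^{k+1}-1}$, and by \eqref{diff} it consists of the maps
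\[
v_k:N/I_{\min(j,k)}N\lra N/I_kN.
\]
These go from the entries with $i=k$ to those with $i>k$ and $s\ge2^{k+1}-1$. Since $v_k$ is injective on $N/I_kN$, the kernel is $I_kN/I_{\min(j,k)}N$ and the cokernel is $N/I_{k+1}N$. This proves the claim.

For a given total degree and filtration $s$, at most one $l$ occurs, and its entry is constant from some page on. The spectral sequence therefore converges strongly \cite[Theorem 7.1]{Boa}. So $\E^\star=\varprojlim\E^\star/a^s\E^\star$, and $a^s\E^\star/a^{s+1}\E^\star$ is a product of shifts of modules
\[
N/I_jN\qquad\text{and}\qquad I_iN/I_jN=\ker(N/I_jN\to N/I_iN).
\]
The first kind are regular by Lemma \ref{landweber}, and the second by Lemma \ref{closure}(ii). Lemma \ref{closure} now shows that $\E^\star$ is regular.
\end{proof}

\begin{remark}\label{coinduced}
The coefficients of $F(\Z/2_+,E)$ are a product of shifts of $E^*$, so they are $q$-regular exactly when $E^*$ is. Also, a module $M$ on which $I_n$ is nilpotent and $v_n$ is invertible is regular: filter it by the $I_n^kM$ and use Lemma \ref{landweber}. This covers the Morava $K$-theories and their Real analogues.
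\end{remark}

\section{The exact sequence of the quadric}

We begin with the algebra. Put $R_q=L[[c_1,\dots,c_q]]$, regard $c_k$ as the $k$-th elementary symmetric function of $x_1,\dots,x_q$, and set
\[
f(t)=\prod_i(t-x_i),\qquad f^*(t)=\prod_i(t-\bar x_i).
\]
The relations in $A_q(M)$ are the coefficients of $f-f^*$, and $\delta=x_1+_F\dots+_Fx_q$. Let $R_q'=R_q[x]/(f(x))$. For an $R_q$-module $U$, write
\[
U'=U\otimes_{R_q}R_q'=U\oplus xU\oplus\dots\oplus x^{q-1}U.
\]
Over $R_q'$ we have $f=(t-x)g$ and $f^*=(t-\bar x)g^*$, with $g$ monic of degree $q-1$. The module $M[[c_1,\dots,c_q]]'$ consists of the power series over $M$ in $x$ and the Chern classes $c_1',\dots,c_{q-1}'$ of $g$.

\begin{prop}\label{algebra}
For $q\ge2$ there are natural exact sequences of $R_q'$-modules
\begin{gather*}
A_{q-2}(M)[[x]]\xrightarrow{\ j\ }A_q(M)'\lra A_{q-1}(TM)\lra0,\\
B_{q-2}(M)[[x]]\xrightarrow{\ j\ }B_q(M)'\lra A_{q-1}(M)\lra0.
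\end{gather*}
In each, the substitution $g=(t-\bar x)h$, with $h$ generic of degree $q-2$, defines a surjection $\pi$ from the middle term to the left term. Both $j\pi$ and $\pi j$ are multiplication by $\bar x-x$.
\end{prop}

\begin{proof}
Multiplying a polynomial by a monic one does not change the ideal generated by its coefficients. Divide $g=(t-\bar x)h+r$, where $r=g(\bar x)$. We may use $x$, $r$ and the coefficients of $h$ as power series variables. Modulo $r$,
\[
f-f^*=(t-x)(t-\bar x)(h-h^*),
\]
and $\delta$ becomes the corresponding class for $h$. Hence $A_q(M)'/(r)=A_{q-2}(M)[[x]]$ and $B_q(M)'/(r)=B_{q-2}(M)[[x]]$. This defines $\pi$.

Since $f^*(\bar x)=0$, we have
\[
(\bar x-x)r=f(\bar x)=f(\bar x)-f^*(\bar x),
\]
which acts as zero on $A_q(M)'$. So multiplication by $\bar x-x$ factors uniquely as $j\pi$. As $\pi$ is linear and onto, $\pi j$ is also multiplication by $\bar x-x$.

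It remains to identify the quotients by $\bar x-x$. There $f-f^*=(t-x)(g-g^*)$, so
\[
A_q(M)'/(\bar x-x)=T(A_{q-1}(M))=A_{q-1}(TM).
\]
For $B_q$ we further divide by $x+_F\delta'$, where $\delta'$ is the determinant class of $g$. This sets $x=\overline{\delta'}$ and leaves $A_{q-1}(M)/(\delta'-\overline{\delta'})$. But $\overline{\delta'}$ is obtained from $\delta'$ by replacing each $c_k'$ by its conjugate, so $\delta'-\overline{\delta'}$ already acts as zero.
\end{proof}

\begin{cor}\label{depth}
Let $M$ be $d$-regular. Then $A_q(M)$ is $(d-q)$-regular for $0\le q\le d$, and $B_q(M)$ is $(d-q+1)$-regular for $1\le q\le d+1$. Both maps $j$ are injective for $2\le q\le d+1$.
\end{cor}

\begin{proof}
We induct on $q$, starting from $A_0(M)=B_0(M)=B_1(M)=M$ and $A_1(M)=TM$. For $2\le q\le d+1$, the modules $A_{q-2}(M)$ and $B_{q-2}(M)$ are $(d-q+2)$-regular, hence $1$-regular. So $\pi j$ is injective, and the sequences of Proposition \ref{algebra} are short exact. Apply Lemma \ref{closure}(i) and (ii), noting that $U$ is a summand of $U'$.
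\end{proof}

We turn to the topology. A $\Z/2$-map that is an equivalence of underlying spaces induces an isomorphism in every theory, by completeness. We use the standard properties of Real bundles in the sense of Atiyah \cite{Ara}, \cite[Section 2]{HK}. They have Thom isomorphisms and Chern classes, and the Whitney formula and projective bundle theorem hold. Also,
\[
\E^\star(X\times BU(q))=\E^\star(X)[[c_1,\dots,c_q]],
\]
where $BU(q)$ carries complex conjugation.

Let $\xi$ be the universal bundle over $BO(q)$, with $q\ge2$. The Real bundle $V=\xi\otimes\C$ has a complex bilinear form $\langle\,,\rangle$ extending the inner product of $\xi$. Let $P=\PP(V)$, let $\ell$ be the tautological line bundle on $P$, and put $x=c_1(\ell)$. Then $\E^\star(P)=\E^\star(BO(q))'$. Let $i:Q\subset P$ be the bundle of quadrics, consisting of the lines on which the form vanishes.

\begin{lemma}\label{strata}
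There are $\Z/2$-maps
\[
Q\lra BU(1)\times BO(q-2),\qquad BO(1)\times BO(q-1)\simeq\PP(\xi)\subset P\setminus Q,
\]
which are underlying equivalences. Over $Q$ we have $V\simeq\ell\oplus\ell^{-1}\oplus(\xi''\otimes\C)$ as Real bundles, where $\xi''$ is pulled back from $BO(q-2)$.
\end{lemma}

\begin{proof}
An isotropic line $\ell$ is orthogonal, in the Hermitian metric, to its conjugate $\bar\ell\subset V$, and the bilinear form identifies $\bar\ell$ with $\ell^{-1}$. The sum $\ell\oplus\bar\ell$ is the complexification of a plane in $\xi$. Let $\xi''$ be the orthogonal complement of this plane; it is unchanged by conjugation. The first map classifies $(\ell,\xi'')$. It is an equivalence because the fibre of $Q$ is $O(q)/(SO(2)\times O(q-2))$.

A non-isotropic line has a generator $z=v+\sqrt{-1}\,w$ with $\langle z,z\rangle=1$, unique up to sign. Here $v\perp w$ and $|v|>|w|$. The lines spanned by $v+\sqrt{-1}\,tw$, for $0\le t\le1$, give an equivariant deformation retraction of $P\setminus Q$ onto $\PP(\xi)$.
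\end{proof}

The form is a Real section of $\ell^{-2}$, fibrewise transverse to zero, with zero locus $Q$. An equivariant tubular neighbourhood and the Thom isomorphism give a long exact sequence
\begin{equation}\label{gysin}
\dots\lra\E^{\star-\rho}(Q)\xrightarrow{\ i_*\ }\E^\star(P)\lra\E^\star(P\setminus Q)\lra\cdots.
\end{equation}
Both $i_*i^*$ and $i^*i_*$ are multiplication by the Euler class $[-2](x)$. We rescale the Thom class by a unit of $L[[x]]$ so that both are multiplication by $\bar x-x$.

Put $M=\E^\star$. We obtain a commutative diagram with exact rows:
\begin{equation}\label{ladder}
\begin{CD}
A_{q-2}(M)[[x]] @>j>> A_q(M)' @>>> A_{q-1}(TM) @>>> 0\\
@V{\kappa_{q-2}[[x]]}VV @V{\kappa_q'}VV @V{\mu}VV @.\\
\E^\star(Q) @>{i_*}>> \E^\star(P) @>>> \E^\star(BO(1)\times BO(q-1)). @.
\end{CD}
\end{equation}
Indeed, Lemma \ref{strata} gives $i^*\kappa_q'=\kappa_{q-2}[[x]]\circ\pi$. Thus the left square commutes after composing with the surjection $\pi$. Over $\PP(\xi)$, the bundles $\ell$ and $\ell^\perp$ are the two complexified universal bundles. So $\mu$ is $A_{q-1}(\kappa_1)$ followed by the map $\kappa_{q-1}$ for the theory
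\[
\E_1=F(BO(1)_+,\E).
\]

\section{$\E^\star(BO(q))$}

We can now give the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
We induct on $q$, for all theories at once, and write $M=\E^\star$. There is nothing to prove for $q=0$. The space $BO(1)$ maps to the sphere bundle of $\ell^2$ over $BU(1)$ by a $\Z/2$-map that is an underlying equivalence. Up to a shift of the last term, the Gysin sequence is
\[
0\lra TM\xrightarrow{\ \kappa_1\ }\E^\star(BO(1))\lra KM\lra0.
\]
This settles $q=1$. Now let $q\ge2$. Clearly (i) implies (ii).

Assume (iii). Then $\kappa_1$ is an isomorphism, so $\E_1^\star=TM$, which is $(q-1)$-regular. By induction, $\mu$ and $\kappa_{q-2}$ are isomorphisms. It follows that the last map in the bottom row of \eqref{ladder} is onto in every degree. By \eqref{gysin}, that row is short exact. The snake lemma shows that $\kappa_q'$ is an isomorphism. It is a sum of $q$ shifted copies of $\kappa_q$, so (i) holds.

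Assume (ii). By Mitchell and Priddy \cite[Theorem 4.1]{MP}, the map $BO(q-1)_+\to BO(q)_+$ has a stable left inverse; see also \cite{Sch}. So $\E^\star(BO(q))\to\E^\star(BO(q-1))$ is onto, and hence so is $\kappa_{q-1}$. By induction, $M$ is $(q-1)$-regular. Therefore $\E_1^\star=TM$ and $\E^\star(Q)=A_{q-2}(M)[[x]]$.

By Corollary \ref{depth}, $A_{q-2}(M)$ is $1$-regular. So $i^*i_*$ is injective, and with it $i_*$. By \eqref{gysin}, the last map in the bottom row of \eqref{ladder} is onto. Since $\kappa_q'$ is onto, $\mu$ is onto. This says that $\kappa_{q-1}$ is onto for $\E_1$. By induction $TM$ is $(q-1)$-regular, which gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion follows from Theorems \ref{main} and \ref{exact}. The statement for $BO$ follows from the Milnor sequence, since $A_q(\E^\star)\to A_{q-1}(\E^\star)$ is onto.

Let $M=BP\langle n\rangle^*$. By Lemma \ref{landweber}, $M/I_kM$ is $(n+1-k)$-regular for $0\le k\le n+1$. The module $M/I_{n+1}M=\Z/2$ is killed by $I$. Apply Lemma \ref{closure}(iv) to
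\[
0\lra M/I_kM\xrightarrow{\ v_k\ }M/I_kM\lra M/I_{k+1}M\lra0
\]
for $k=n,\dots,0$. We find that $T^{n+1}M$ has a non-zero element killed by $I$. So $M$ is $q$-regular exactly for $q\le n+1$. Now use Remark \ref{coinduced} and Theorem \ref{main}.
\end{proof}

\begin{remark}
Applying Theorem \ref{main} to the theories $F(X_+,\E)$ and using Corollary \ref{depth} gives a K\"unneth formula. If $\E^\star$ is $(q_1+\dots+q_k)$-regular, then
\[
\E^\star(BO(q_1)\times\dots\times BO(q_k))\simeq A_{q_1}\cdots A_{q_k}(\E^\star).
\]
\end{remark}

\section{A resolution for arbitrary theories}

We resolve the functor $A_q$ and then realize the resolution by $\MU$-modules. Let $\mathcal D$ be the class of free $L$-modules with generators in degrees $-k\rho$, $k\ge0$, finitely many for each $k$. It is closed under summands by the graded Nakayama lemma.

\begin{lemma}\label{resolution}
There is a complex $D^0\to\dots\to D^q$ in $\mathcal D$ with the following property. Put $C_s(M)=\Hom_L^\star(D^s,M)$. Then $C_0(M)=M[[c_1,\dots,c_q]]$, and
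\[
0\lra C_q(M)\lra\dots\lra C_0(M)\lra A_q(M)\lra0
\]
is exact for every $q$-regular $M$. For arbitrary $M$, we have $H_s(C_\bullet(M))=\mathcal L_sA_q(M)$.
\end{lemma}

\begin{proof}
As we may shift $M$, it is enough to work in degree zero. Consider additive functors from $q$-regular modules to abelian groups, with exactness tested on each module. For $D\in\mathcal D$ let $h_D=\Hom_L(D,-)$. Since $D$ is regular, Yoneda's lemma shows that $h_D$ is projective and that maps between such functors come from maps in $\mathcal D$. Say that a functor has \emph{length $\le s$} if it has a resolution of length $s$ by functors $h_D$.

Length $\le s$ is preserved by extensions, by the horseshoe lemma. The cokernel of an injection between functors of length $\le s$ has length $\le s+1$, by taking a mapping cone. Length $\le s$ is also preserved by replacing $M$ with $M[[x]]$, and by passing from degree $0$ to degree $-\rho$.

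It is preserved by summands as well. For $s=0$ this follows from the same property of $\mathcal D$. For $s>0$, let $h_D\to G_1\oplus G_2$ be onto with kernel $\Omega$ of length $\le s-1$, and let $\Omega_i$ be the kernel of $h_D\to G_i$. Schanuel's lemma gives
\[
\Omega_1\oplus\Omega_2\oplus h_D\simeq\Omega\oplus h_D\oplus h_D.
\]
By induction $\Omega_1$ has length $\le s-1$, so $G_1$ has length $\le s$. Schanuel's lemma then also shows that, for $s>0$, a resolution of length $s$ may be started with any surjection from some $h_D$.

We show by induction on $k\le q$ that $A_k$ has length $\le k$. This is clear for $k=0$. By Corollary \ref{depth}, $\bar x-x$ is injective on $A_{k-1}(M)[[x]]=A_{k-1}(M[[x]])$. So its cokernel $A_{k-1}(TM)$ has length $\le k$. This settles $k=1$. For $k\ge2$, Proposition \ref{algebra} and Corollary \ref{depth} express $A_k(M)'$ as an extension of two functors of length $\le k$, and $A_k(M)$ is a summand of it.

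Finally, the $C_s$ are exact functors on all modules, and $C_\bullet$ resolves $A_q$ on free modules. Applying $C_\bullet$ to a free resolution of $M$ gives a double complex that identifies $H_s(C_\bullet(M))$ with $\mathcal L_sA_q(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{derived}]
We work in the homotopy category of complete structured $\MU$-modules, and call an object $q$-regular if its coefficients are. Let $\D^s$ be the completion of a wedge of modules $\Sigma^{k\rho}\MU$, one for each generator of $D^s$. Then $[\D^s,\E]^\star=C_s(\E^\star)$, and $\D^s$ is regular by Theorem \ref{exact}. Let $G_s$ be the cokernel of $C_{s+1}\to C_s$, with $C_s=0$ for $s>q$. On $q$-regular modules we have $G_0=A_q$ and exact sequences
\[
0\lra G_{s+1}\lra C_s\lra G_s\lra0.
\]

We construct cofibrations
\begin{equation}\label{tower}
\X_s\lra\D^s\lra\X_{s+1},\qquad0\le s\le q,
\end{equation}
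together with natural isomorphisms $[\X_s,\E]\simeq G_s(\E^\star)^0$ for $q$-regular $\E$. Let $\X_0$ be the completion of $\MU\wedge BO(q)_+$; the isomorphism for $s=0$ is Theorem \ref{main}. Given $\X_s$, we have a natural surjection $[\D^s,\E]\to[\X_s,\E]$ for $q$-regular $\E$. Since $\D^s$ is itself $q$-regular, this is induced by a map $\X_s\to\D^s$. Let $\X_{s+1}$ be its cofibre. Surjectivity holds for all suspensions of $\E$, so $[\X_{s+1},\E]$ is the kernel, $G_{s+1}(\E^\star)^0$.

Thus $\X_{q+1}$ has no non-zero maps to $q$-regular objects. Any $MU$-module $E$ can be resolved by cofibrations $E_{k+1}\to W_k\to E_k$, where $E_0=E$, each $W_k$ is a wedge of suspensions of $MU$, and $W_k^*\to E_k^*$ is onto. By Lemma \ref{closure}(iv), $E_q^*$ is $q$-regular. Coinducing $E_q$ and the $W_k$, we see that the underlying $MU$-module of $\X_{q+1}$ has no non-zero maps to $E$. As $E$ is arbitrary, that module is contractible. By completeness, $\X_{q+1}$ is contractible.

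For arbitrary $\E$, mapping \eqref{tower} into $\E$ gives a finite spectral sequence with $\mathrm E^1_s=C_s(\E^\star)$, converging to $\E^{\star-s}(BO(q))$. For $q$-regular $\E$, its $d^1$ is the differential of $C_\bullet$ and its edge map is the canonical one. A natural transformation out of $[\D^s,-]$ is determined by its value on the regular object $\D^s$, so the same holds for all $\E$. Lemma \ref{resolution} now identifies $\mathrm E^2$ and shows that it vanishes for $s>q$.

For the last assertion let $q\ge1$, and resolve $E=H\Z/2$ as above. By Lemma \ref{closure}(iv), $T^{q-1}E_{q-1}^*$ has a non-zero element killed by $I$. So $E_{q-1}^*$ is not $q$-regular, and by Theorem \ref{main} the edge map for $E_{q-1}$ is not onto. Hence for some $s\ge1$,
\[
0\ne\mathcal L_sA_q(E_{q-1}^*)=\mathcal L_{s+q-1}A_q(\Z/2).
\]
This forces $s=1$, so $\mathcal L_qA_q(\Z/2)\ne0$.
\end{proof}

\section{$\E^\star(BSO(q))$}

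The induction needs two actions on $BSO(q)$. Let $BSO(q)_\epsilon$ be the orientation double cover of $BO(q)$. The group $\Z/2$ acts trivially if $\epsilon$ is even, and by reversing the orientation if $\epsilon$ is odd. In particular, $BSO(0)_\epsilon$ has two points. Put $H_q^\epsilon=\E^\star(BSO(q)_\epsilon)$ and $M=\E^\star$. If $o$ is the unit section of $\det\xi$, then $(\sqrt{-1})^\epsilon o$ is a Real trivialization of $\det V$. So $\delta=0$, and we have maps
\[
\kappa_q^\epsilon:B_q(M)\lra H_q^\epsilon.
\]

Let $q\ge2$ and pull $P$ and $Q$ back to $BSO(q)_\epsilon$. An isotropic line orients its real plane, and conjugation reverses that orientation. The complement $\xi''$ inherits an orientation, and the first equivalence of Lemma \ref{strata} becomes $Q\to BU(1)\times BSO(q-2)_{\epsilon+1}$. Since $S(O(1)\times O(q-1))\simeq O(q-1)$, the complement of the tautological line gives an underlying equivalence $\PP(\xi)\to BO(q-1)$. As with \eqref{ladder}, we obtain a commutative diagram
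\begin{equation}\label{soladder}
\begin{CD}
B_{q-2}(M)[[x]] @>j>> B_q(M)' @>>> A_{q-1}(M)\\
@V{\kappa_{q-2}^{\epsilon+1}[[x]]}VV @V{(\kappa_q^\epsilon)'}VV @V{\kappa_{q-1}}VV\\
H_{q-2}^{\epsilon+1}[[x]] @>{i_*}>> (H_q^\epsilon)' @>>> \E^\star(BO(q-1)).
\end{CD}
\end{equation}
Suppose $M$ is $(q-1)$-regular. The top row is short exact by Corollary \ref{depth}. The map $\kappa_{q-1}$ is an isomorphism by Theorem \ref{main}, so the bottom row is short exact as well. Hence $j$ and $i_*$ induce $R_q'$-linear isomorphisms
\begin{equation}\label{kercoker}
(\ker\kappa_{q-2}^{\epsilon+1})[[x]]\simeq(\ker\kappa_q^\epsilon)',\qquad
(\operatorname{coker}\kappa_{q-2}^{\epsilon+1})[[x]]\simeq(\operatorname{coker}\kappa_q^\epsilon)'.
\end{equation}

For even $q$ we must descend these isomorphisms from $R_q'$ to $R_q$. Let $\tau:U'\to U$ be the projection to the coefficient of $x^0$, and let $\mathfrak m=(c_1,\dots,c_q)\subset R_q$.

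\begin{lemma}\label{descent}
Let $U$ and $W$ be graded $R_q$-modules, with $U$ complete and separated in the $\mathfrak m$-adic topology. If $\phi:U'\to W'$ is an $R_q'$-linear isomorphism, then $\tau\phi|_U:U\to W$ is an isomorphism.
\end{lemma}

\begin{proof}
The module $W$ is a summand of $W'\simeq U'$, so it is complete and separated too. Write $\phi|_U=\sum_{i<q}x^i\phi_i$ and $\phi^{-1}|_W=\sum_{i<q}x^i\psi_i$, with $R_q$-linear maps $\phi_i$ and $\psi_i$. For $k>0$ we have $\tau(x^k)\in\mathfrak m$. Applying $\tau$ to $\phi^{-1}\phi=1$ shows that $1-\psi_0\phi_0$ maps $U$ into $\mathfrak mU$. So $\psi_0\phi_0$ is invertible, by the geometric series. In the same way $\phi_0\psi_0$ is invertible, and hence so is $\phi_0$.
\end{proof}

Let $z=x\bar x=-x^2+\cdots$. Then $L[[x]]=L[[z]]\oplus xL[[z]]$, and the series invariant under $x\mapsto\bar x$ are those in $L[[z]]$. In particular $x+\bar x\in zL[[z]]$. For an $L$-module $N$, let $S_m(N)\subset N[[x_1,\dots,x_m]]$ consist of the symmetric power series in the $x_i\bar x_i$. This is an exact functor of $N$. It is an $R_{2m}$-module through
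\[
f(t)=\prod_{i=1}^m(t-x_i)(t-\bar x_i).
\]
The lowest order term of $c_{2k}$ is, up to sign, the $k$-th elementary symmetric function of the $x_i^2$. Comparing lowest order terms gives isomorphisms
\begin{equation}\label{symp}
N[[c_2,c_4,\dots,c_{2m}]]\simeq S_m(N),\qquad S_m(N)'\simeq S_{m-1}(N)[[x]].
\end{equation}
The second extends the inclusion $\iota:S_m(N)\subset S_{m-1}(N)[[x]]$, where $x=x_m$. On lowest order terms, it says that the polynomials in $x_1^2,\dots,x_{m-1}^2,x$ that are symmetric in the first $m-1$ variables are free on $1,x,\dots,x^{2m-1}$ over the symmetric polynomials in $x_1^2,\dots,x_m^2$. The first isomorphism shows that $S_m(N)$ is $\mathfrak m$-adically complete and separated.

\begin{proof}[Proof of Theorem \ref{so}]
The map $\kappa_1^\epsilon$ is the identity of $M$. So (i) follows from \eqref{kercoker} by induction.

Let $q=2m$ and $N=H_0^{\epsilon+m}$, and write $\eta=\kappa_0^{\epsilon+m}:M\to N$. Define $R_{2m}$-linear maps of degree $m\rho$,
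\[
\Theta_m:S_m(M)\lra B_{2m}(M),\qquad\Gamma_m:S_m(N)\lra H_{2m}^\epsilon,
\]
by taking identity maps for $m=0$ and setting
\[
\Theta_m=\tau\circ j\circ\Theta_{m-1}[[x]]\circ\iota,\qquad
\Gamma_m=\tau\circ i_*\circ\Gamma_{m-1}[[x]]\circ\iota.
\]
By \eqref{soladder} and induction, the following square commutes:
\begin{equation}\label{square}
\begin{CD}
S_m(M) @>{\Theta_m}>> B_{2m}(M)\\
@V{S_m(\eta)}VV @VV{\kappa_{2m}^\epsilon}V\\
S_m(N) @>{\Gamma_m}>> H_{2m}^\epsilon.
\end{CD}
\end{equation}
We claim that it induces isomorphisms on the kernels and cokernels of the vertical maps. This is clear for $m=0$. For $m>0$, we combine \eqref{symp}, the inductive hypothesis and \eqref{kercoker} to get an $R_{2m}'$-linear isomorphism
\[
\phi:S_m(\ker\eta)'\simeq S_{m-1}(\ker\eta)[[x]]\simeq(\ker\kappa_{2m-2}^{\epsilon+1})[[x]]\simeq(\ker\kappa_{2m}^\epsilon)'.
\]
The map on kernels is the restriction of $\tau\phi$ to $S_m(\ker\eta)$, so it is an isomorphism by Lemma \ref{descent}. The argument for cokernels is the same. Thus \eqref{square} gives a short exact sequence
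\begin{equation}\label{pushout}
0\lra S_m(M)\lra B_{2m}(M)\oplus S_m(N)\lra H_{2m}^\epsilon\lra0.
\end{equation}

It remains to identify the maps. Let $\theta_m=\Theta_m(1)\in B_{2m}(L)$. When $\epsilon+m$ is even, $N=M\oplus M$ and $\eta$ is the diagonal. The spectrum $\MU$ is complete \cite[Theorem 4.1]{HK}, and for that theory we put
\[
y_m=\Gamma_m(1,0)\in\MU^{m\rho}(BSO(2m)_m).
\]
The maps $j$ and $i_*$ satisfy the projection formula, and $\tau$ commutes with multiplication by classes from the base. By induction, for $s\in M[[c_1,\dots,c_{2m}]]$ we have
\[
\Theta_m(s)=\theta_ms,\qquad\text{and}\qquad\Gamma_m(s,0)=y_ms\quad\text{if $\epsilon+m$ is even}.
\]

Now take $\epsilon=0$. If $m$ is even, $S_m(N)$ is the direct sum of the image of $S_m(\eta)$ and the first copy of $S_m(M)$. So \eqref{pushout} gives (ii).

If $m$ is odd, then $N=\E^\star(\Z/2)=E^\star$ and $\eta=\res$. The maps $\Gamma_m$ are defined for all theories and are natural in the theory, so they commute with the transfer $F(\Z/2_+,\E)\to\E$. For $F(\Z/2_+,\E)$, the module $N$ becomes $E^\star\oplus E^\star$. There $\Gamma_m(t,0)=y_mt$, where $y_m$ now denotes the underlying class in $MU^{2m}(BSO(2m))$. The transfer of $(t,0)$ is $t$. Therefore $\Gamma_m(t)=\tr(y_mt)$, and \eqref{pushout} is the sequence in (iii).
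\end{proof}

\begin{remark}
The proof computes $\theta_m$ recursively: $\theta_0=1$, and $\theta_m=\tau((\bar x-x)\tilde\theta)$ for any $\tilde\theta$ with $\pi\tilde\theta=\theta_{m-1}$. In $B_2(L)'$ we have $\bar x-x=c_1-2x$, so $\theta_1=c_1$. Thus the quotient of $\E^\star(\C P^\infty)$ by the classes $\tr(y_1t)$ is $B_2(\E^\star)/(c_1)$, as Lorman found for $ER(n)$.
\end{remark}

\begin{remark}
Unlike Theorem \ref{main}, Theorem \ref{so} gives only a sufficient condition, and we have not determined the exact range of theories for which its conclusions hold. We also leave open the differentials of Theorem \ref{derived} for theories that are not $q$-regular.
\end{remark}

\end{document}
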